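\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}
\newtheorem{case}{Case}
\newtheorem{subcase}{Case}[case]
\newtheorem*{claim}{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[On Tsukioka's conjecture]{On Tsukioka's conjecture for Fano manifolds without small contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tsukioka's conjecture; Fano manifolds; Picard number; length of extremal rays.}
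\subjclass[2020]{14J45, 14E30.}

\begin{abstract}
T.\ Tsukioka conjectured that the Picard number $\rho_X$ of a Fano $n$-fold $X$ and the minimal length $l_X$ of its extremal rays satisfy $\rho_X(l_X-1)\le n$, and that equality characterizes $(\PP^{l_X-1})^{\rho_X}$.
This strengthens the generalized Mukai conjecture, and it was known for $n\le 4$.
We prove it in every dimension when $X$ has no small extremal ray.
We also prove it when $X$ has at least one non-small extremal ray and either $n=5$ or $l_X\ge n/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n\ge 1$ and Picard number $\rho_X$.
Its pseudo-index $i_X$ is the least anti-canonical degree of a rational curve on $X$.
Extending a conjecture of S.\ Mukai (\cite{Mu}), L.\ Bonavero, C.\ Casagrande, O.\ Debarre, and S.\ Druel formulated the generalized Mukai conjecture:

\begin{conj}[{\cite{BCDD}}]\label{GM}
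Every Fano $n$-fold $X$ satisfies $\rho_X(i_X-1)\le n$, and equality holds exactly when $X\cong(\PP^{i_X-1})^{\rho_X}$.
\end{conj}

A proof of Conjecture \ref{GM} by Gromov--Witten theory is given in the recent preprint \cite{OAI}.

The \textit{length} $l(R)$ of an extremal ray $R$ of $X$ is the least anti-canonical degree of a rational curve whose class lies in $R$.
Let $l_X$ be the minimum of the lengths of the extremal rays of $X$.
T.\ Tsukioka conjectured that $i_X$ can be replaced with $l_X$:

\begin{conj}[{\cite{Ts}, see \cite[Conjecture 1.2]{Fu}}]\label{T}
Every Fano $n$-fold $X$ satisfies $\rho_X(l_X-1)\le n$, and equality holds exactly when $X\cong(\PP^{l_X-1})^{\rho_X}$.
\end{conj}

Since $l_X\ge i_X$, Conjecture \ref{T} is the stronger statement.
The class of a curve is a combination of extremal classes with coefficients that may be fractional.
So $l_X$ gives no direct control of the degrees of non-extremal curves, and \cite{OAI} yields Conjecture \ref{T} only when $i_X=l_X$ is known.
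The main earlier results on Conjecture \ref{T} are as follows:
\begin{itemize}
\item J.\ A.\ Wi\'sniewski (\cite{Wi}, 1991) obtained the inequality when every extremal ray is of fiber type.
\item T.\ Tsukioka (\cite{Ts}, 2012) proved the inequality for $n=4$. He also showed $i_X=l_X$ for Fano $4$-folds with a birational contraction.
\item K.\ Fujita (\cite{Fu}, 2014) proved the whole conjecture for $n\le 4$. More precisely, he showed that
$$s(X):=\sum_R\,(l(R)-1),$$
summed over all extremal rays, is at most $n$ when $n\le 4$, and he classified the cases of equality.
\end{itemize}
The last approach does not extend to all dimensions, because $s(X)$ has no upper bound that is polynomial in $n$ (\cite{Pe}).
Among the results on Conjecture \ref{GM}, the closest to ours are those for Fano manifolds without small contractions: the case $i_X\ge\frac{n+3}{3}$ in \cite{ACO}, and the case $n=6$ in \cite{Su}.

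We show that, in the absence of small rays, Fujita's inequality holds in every dimension if the sum is taken over a suitable basis of $N_1(X)$.

\begin{thm}\label{main}
Let $X$ be a Fano $n$-fold.
\begin{enumerate}
\item Suppose that $X$ has no small extremal ray.
Then there are linearly independent extremal rays $R_1,\ldots,R_{\rho_X}$ such that
$$\sum_{i=1}^{\rho_X}(l(R_i)-1)\le n,$$
and such that equality implies $X\cong\prod_i\PP^{l(R_i)-1}$.
If moreover $X$ has no extremal ray of fiber type, then the rays can be chosen so that the sum is at most $n-2$.
\item Suppose that $X$ has both a small and a non-small extremal ray, and that either $n=5$ or $l_X\ge n/2$.
Then $\rho_X(l_X-1)<n$.
\end{enumerate}
In particular, Conjecture \ref{T} holds in every dimension if $X$ has no small extremal ray.
For $n=5$, and for $l_X\ge n/2$, it holds as soon as one extremal ray of $X$ is not small.
\end{thm}

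We do not prove Conjecture \ref{T} in full.
For instance, Fano $5$-folds all of whose extremal rays are small are not covered.

Our proof does not use Conjecture \ref{GM}.
As in \cite{Wi} and \cite{ACO}, we sweep out subvarieties by curves of independent classes and add up the dimensions.
We may only use extremal curves, so the difficulty is to make the relevant exceptional divisors meet.
We arrange the rays in an oriented graph of the kind introduced by V.\ V.\ Nikulin (\cite{Ni}).
The main point is that every initial class of this graph contains the rays of a face of fiber type (Proposition \ref{face}).
This produces a non-empty closed subset of $X$ inside which the sweeping process never gets stuck.
For $n=5$ we also bound $\rho_X$ by sweeping out a divisor and applying a theorem of C.\ Casagrande (\cite{Ca}), a device used for $6$-folds by T.\ Suzuki (\cite{Su}).

\section{Extremal rays}

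From now on, $X$ is a Fano $n$-fold over $\mathbb{C}$.
Subvarieties and curves are closed and irreducible.

\begin{dfn}
Let $N_1(X)$ be the space of real $1$-cycles modulo numerical equivalence, and $NE(X)\subset N_1(X)$ the cone of effective classes.
For a closed subset $Y\subset X$, let $N_1(Y,X)\subset N_1(X)$ be the span of the classes of the curves in $Y$.
\end{dfn}

We use the cone and contraction theorems (\cite[Theorem 3.7]{KM}) freely.
The cone $NE(X)$ is generated by finitely many extremal rays, which we simply call \textit{rays}.
Every face $\Phi$ of $NE(X)$ has a contraction $\psi:X\to T$.
This is a morphism with connected fibers onto a normal projective variety, and it contracts exactly the curves with class in $\Phi$.
The kernel of $\psi_*:N_1(X)\to N_1(T)$ is spanned by $\Phi$.
We say that $\Phi$ is \textit{of fiber type} if $\dim T<n$.

\begin{dfn}
For a ray $R$, we write $\varphi_R$ for its contraction.
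A curve with class in $R$ is called an \textit{$R$-curve}.
Let $E_R$ be the union of the positive-dimensional fibers of $\varphi_R$.
Then $R$ is of fiber type if and only if $E_R=X$.
We call $R$ \textit{divisorial} if $\codim E_R=1$, and \textit{small} if $\codim E_R\ge 2$.
If $R$ is divisorial, then $E_R$ is a prime divisor and $E_R\cdot R<0$.
Note that distinct divisorial rays may have the same divisor $E_R$.

For a non-small ray $R$, we set
$$d(R):=\dim E_R-\dim\varphi_R(E_R)-\codim E_R .$$
\end{dfn}

\begin{lem}[{\cite{Io}, \cite[Theorem 1.1]{Wi}}]\label{IW}
Let $R$ be a ray, and $F$ an irreducible component of a positive-dimensional fiber of $\varphi_R$.
Then
$$\dim F\ge l(R)-1+\codim E_R .$$
In particular, $d(R)\ge l(R)-1\ge 0$ if $R$ is not small.
\end{lem}

The next lemma is a version, for fibers of contractions, of the usual estimates for loci of rational curves (cf.\ \cite[Section 5]{ACO}).

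\begin{lem}\label{grow}
Let $R$ be a non-small ray, and $Y\subset X$ a subvariety which meets $E_R$ and contains no $R$-curve.
Then there is a subvariety
$$Y'\subset\varphi_R^{-1}(\varphi_R(Y\cap E_R))\subset E_R$$
with the following properties:
\begin{enumerate}
\item $Y'$ contains an $R$-curve,
\item $N_1(Y',X)\subset N_1(Y,X)+\RR R$,
\item $\dim Y'\ge\dim Y+d(R)$,
\item $\dim Y'\ge\dim Y+d(R)+1$ if $R$ is divisorial and $Y\subset E_R$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c:=\codim E_R\in\{0,1\}$, and let $Y_0$ be an irreducible component of $Y\cap E_R$.
Then $\dim Y_0\ge\dim Y-c$, and $Y_0=Y$ if $Y\subset E_R$.
Since $\varphi_R$ is finite on $Y$, the image $B:=\varphi_R(Y_0)$ has the same dimension as $Y_0$.
By semicontinuity, every fiber of $\varphi_R$ over $B$ has dimension at least
$$\dim E_R-\dim\varphi_R(E_R)=d(R)+c\ge1.$$
Hence $\varphi_R^{-1}(B)$ has an irreducible component $Y'$ which maps onto $B$ and satisfies
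$$\dim Y'\ge\dim Y_0+d(R)+c .$$
This gives (1), (3), and (4).

Let $\Gamma\subset Y'$ be a curve.
Then $\varphi_R(\Gamma)$ is either a point or the image of a curve in $Y$.
Since the kernel of $(\varphi_R)_*$ is $\RR R$, we obtain (2).
\end{proof}

\begin{lem}\label{contain}
Let $E\subset X$ be a prime divisor, and $G\subset X$ a connected closed subset which meets $E$.
If $E\cdot\Gamma\le0$ for every curve $\Gamma\subset G$, then $G\subset E$.
\end{lem}

\begin{proof}
Suppose $G\not\subset E$.
By connectedness, some irreducible component of $G$ meets $E$ without lying in $E$.
This component contains a curve $\Gamma$ which meets $E$ without lying in $E$.
Then $E\cdot\Gamma>0$, a contradiction.
\end{proof}

\begin{lem}[{\cite[Theorem 1.1]{Oc}}]\label{product}
Suppose that $X$ carries $k$ unsplit covering families of rational curves whose classes are linearly independent and whose anti-canonical degrees are $n_1+1,\ldots,n_k+1$.
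If $n_1+\cdots+n_k=n$, then $X\cong\PP^{n_1}\times\cdots\times\PP^{n_k}$.
\end{lem}

\section{Divisors on Fano manifolds}

For a set $\sC$ of divisorial rays, we put $D_{\sC}:=\bigcup_{R\in\sC}E_R$.

\begin{prop}\label{face}
Let $\sC$ be a non-empty set of divisorial rays.
Assume that
\begin{equation}\label{orth}
E_R\cdot R'=0\quad\text{for every $R\in\sC$ and every ray $R'\notin\sC$.}
\end{equation}
Then $NE(X)$ has a face $\Phi$ of fiber type, all of whose rays belong to $\sC$, such that every fiber of the contraction of $\Phi$ meets $D_{\sC}$.
\end{prop}

\begin{proof}
Let $E_1,\ldots,E_m$ be the distinct irreducible components of $D_{\sC}$, and put $A:=-K_X$.
Consider the set
$$P:=\Big\{(a_1,\ldots,a_m)\in\RR_{\ge0}^m\ \Big|\ A-\sum_i a_iE_i\text{ is pseudo-effective}\Big\}.$$
It is closed and contains $0$.
It is also bounded, because its points satisfy $\sum_i a_i\,(E_i\cdot A^{n-1})\le A^n$.
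So we can choose a point of $P$ at which $\sum_i a_i$ is maximal.
For this point, put
$$D:=\sum_i a_iE_i,\qquad B:=A-D .$$
By maximality,
\begin{equation}\label{max}
B-\varepsilon E_i\ \text{ is not pseudo-effective for any $i$ and any $\varepsilon>0$.}
\end{equation}
In particular, $B$ is not big.

We show that $B$ is nef.
If $R\notin\sC$, then $D\cdot R=0$ by \eqref{orth}, so $B\cdot R>0$.
Now let $R\in\sC$, fix a non-zero class $\gamma\in R$, and suppose $B\cdot\gamma<0$.
Write the class of $B$ as a limit of classes of effective $\RR$-divisors
$$B_k=b_kE_R+B_k',$$
where $B'_k$ is effective and its support does not contain $E_R$.
Since $E_R$ is covered by $R$-curves, we have $B_k'\cdot\gamma\ge0$.
As $E_R\cdot\gamma<0$, it follows that
$$b_k\ge\frac{B_k\cdot\gamma}{E_R\cdot\gamma},$$
and the right-hand side converges to a positive number.
So there is $\varepsilon>0$ such that $B_k-\varepsilon E_R$ is effective for all large $k$.
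This contradicts \eqref{max}.
Thus $B$ is nef.

Let $\Phi:=NE(X)\cap B^{\perp}$.
All rays of the face $\Phi$ belong to $\sC$, since $B$ is positive on the other rays.
Let $\psi:X\to T$ be the contraction of $\Phi$, and $L$ the pull-back of an ample divisor on $T$.
Both $B$ and $L$ vanish on $\Phi$, and $B$ is positive on the finitely many rays outside $\Phi$.
Hence $B-\varepsilon L$ is nef for small $\varepsilon>0$.
Since $B$ is not big, neither is $L$, and so $\dim T<n$.

Finally, every fiber of $\psi$ contains a curve $\Gamma$, and $D\cdot\Gamma=A\cdot\Gamma>0$.
Therefore every fiber meets $D_{\sC}$.
\end{proof}

The remaining two lemmas are needed only for Theorem \ref{main}(2).
The first one combines the Perron--Frobenius theorem with the usual proof of the negativity lemma.

\begin{lem}\label{vertical}
Let $\Phi$ be a face of fiber type, with contraction $\psi:X\to T$.
Assume that its rays $R_1,\ldots,R_m$ are divisorial, and that the divisors $E_i:=E_{R_i}$ are distinct.
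Then $\dim\psi(E_i)\ge\dim T-1$ for some $i$.
\end{lem}

\begin{proof}
Suppose that $\dim\psi(E_i)\le\dim T-2$ for every $i$.
Fix non-zero classes $\gamma_j\in R_j$, and let $M$ be the square matrix $(E_i\cdot\gamma_j)_{i,j}$.
Its off-diagonal entries are non-negative, because the divisors $E_i$ are distinct.
A curve in a general fiber of $\psi$ is disjoint from all $E_i$, and its class is $\sum_j c_j\gamma_j$ with $(c_j)\ne0$.
So $0$ is an eigenvalue of $M$.

Choose $t>0$ such that $M+tI$ has non-negative entries.
Its spectral radius $\lambda$ is at least $t$.
By the Perron--Frobenius theorem, there is a non-zero row vector $a=(a_i)$ with non-negative entries such that $aM=(\lambda-t)a$.
Thus $N:=\sum_i a_iE_i$ is a non-zero effective $\RR$-divisor which is non-negative on $\Phi$.

Put $e:=\dim\psi({\rm Supp}\,N)\le\dim T-2$.
Let $L$ be the pull-back of a very ample divisor on $T$, and $H$ a very ample divisor on $X$.
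Let $\Sigma$ be the intersection of $e$ general members of $|L|$ and $n-2-e$ general members of $|H|$.
By Bertini's theorems, $\Sigma$ is a smooth irreducible surface.
By the choice of $e$,
$$(L|_\Sigma)^2>0,\qquad L|_\Sigma\cdot N|_\Sigma=0,\qquad H|_\Sigma\cdot N|_\Sigma>0 .$$
So the Hodge index theorem gives $(N|_\Sigma)^2<0$.
On the other hand, the middle equality shows that $N|_\Sigma$ is an effective combination of curves contracted by $\psi$.
Since $N$ is non-negative on $\Phi$, we get $(N|_\Sigma)^2\ge0$, a contradiction.
\end{proof}

\begin{lem}\label{defect}
If $l_X\ge2$, then $\rho_X\le\dim N_1(D,X)+2$ for every prime divisor $D\subset X$.
\end{lem}

\begin{proof}
Suppose that $N_1(D,X)$ has codimension at least $3$ in $N_1(X)$.
By \cite[Theorem 1.1]{Ca}, one of the following holds:
\begin{itemize}
\item[(i)] $X\cong S\times T$, where $S$ is a del Pezzo surface with $\rho_S\ge4$,
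\item[(ii)] there is a flat morphism with connected fibers from $X$ onto a Fano manifold $T$ of dimension $n-2$, and $\rho_X-\rho_T=4$.
\end{itemize}
In both cases, $NE(X)$ has a face $\Phi$ of dimension at least $4$ whose contraction $\psi:X\to T$ is flat with $2$-dimensional fibers.

If all rays of $\Phi$ were of fiber type, we could start from a point and apply Lemma \ref{grow} to three independent rays of $\Phi$ in turn.
This would give a subvariety of dimension at least $3$ contracted by $\psi$, which is impossible.
So $\Phi$ has a ray $R$ that is not of fiber type.

By Lemma \ref{IW}, $R$ is divisorial, and every positive-dimensional fiber of $\varphi_R$ is a union of irreducible components of a fiber of $\psi$.
Consequently $\psi(E_R)\ne T$, and
\begin{equation}\label{inR}
\text{every curve in $E_R$ that is contracted by $\psi$ is an $R$-curve.}
\end{equation}

We claim that $E_R\cdot R'>0$ for some ray $R'$ of $\Phi$.
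Otherwise, by Lemma \ref{contain}, $E_R$ contains a whole fiber $G$ of $\psi$.
By \eqref{inR}, a general hyperplane section of the $2$-cycle $G$ then has negative degree on $E_R$.
By flatness, this degree is the same for a general fiber, where it is $0$.
This proves the claim.

Since $\psi(E_R)\neq T$, the ray $R'$ is not of fiber type.
So $\varphi_{R'}$ contracts a surface to a point, by Lemma \ref{IW}.
This surface meets $E_R$, hence $E_R$ contains an $R'$-curve.
By \eqref{inR} we get $R'=R$, which contradicts $E_R\cdot R<0$.
\end{proof}

\section{Main results}

\begin{dfn}[{cf.\ \cite{Ni}}]
For two rays $R$ and $R'$, we write $R\to R'$ if $R'$ is divisorial and $E_{R'}\cdot R\ne0$.
In this case every $R$-curve meets $E_{R'}$.

A set $\sA$ of non-small rays is called \textit{admissible} if $R\to R'$ and $R'\in\sA$ imply $R\in\sA$.
For example, if $X$ has no small ray, then the set of all rays is admissible.
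\end{dfn}

\begin{const}\label{const}
Let $\sA$ be an admissible set, regarded as a finite oriented graph with the arrows just defined.
Two rays of $\sA$ are equivalent if each can be reached from the other by an oriented path, possibly of length $0$.
We call an equivalence class \textit{initial} if no arrow enters it from outside.
Since $\sA$ is finite, every ray of $\sA$ can be reached by an oriented path from some initial class, and hence from every member of that class.

A ray of fiber type receives no arrow, so it forms an initial class by itself.
Let $\sC_1,\ldots,\sC_k$ be the other initial classes.
They consist of divisorial rays.
Since $\sA$ is admissible, each $\sC_j$ satisfies \eqref{orth}.
We set
$$Z:=D_{\sC_1}\cap\cdots\cap D_{\sC_k},$$
with $Z:=X$ if $k=0$.
\end{const}

\begin{prop}\label{core}
In Construction \ref{const}, the following hold:
\begin{enumerate}
\item $Z$ is non-empty.
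\item For every $R\in\sA$, a positive-dimensional fiber of $\varphi_R$ which meets $Z$ is contained in $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Z_0:=X$ and $Z_j:=D_{\sC_1}\cap\cdots\cap D_{\sC_j}$.
We prove $Z_j\ne\emptyset$ by induction on $j$.
Let $x\in Z_{j-1}$.
Apply Proposition \ref{face} to $\sC_j$, and let $G$ be the fiber through $x$ of the resulting contraction.
For each $i<j$, there is $R\in\sC_i$ with $x\in E_R$.
By \eqref{orth} for $\sC_i$, the divisor $E_R$ has degree $0$ on all rays of $\sC_j$, and hence on all curves in $G$.
So $G\subset E_R$ by Lemma \ref{contain}.
Thus $G\subset Z_{j-1}$.
Since $G$ meets $D_{\sC_j}$, we obtain $Z_j\neq\emptyset$.
This proves (1).

For (2), let $G$ be a positive-dimensional fiber of $\varphi_R$ which meets $Z$, and fix $j$.
If $R\in\sC_j$, then $G\subset E_R\subset D_{\sC_j}$.
If $R\notin\sC_j$, choose $R'\in\sC_j$ such that $G$ meets $E_{R'}$.
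Then $E_{R'}\cdot R=0$ by \eqref{orth}, so $G\subset E_{R'}\subset D_{\sC_j}$ by Lemma \ref{contain}.
\end{proof}

\begin{prop}\label{count}
Let $\sA$ be a non-empty admissible set, and $r$ the dimension of its span in $N_1(X)$.
Then there are linearly independent rays $R_1,\ldots,R_r\in\sA$ such that $\sigma:=\sum_{i=1}^r d(R_i)$ satisfies:
\begin{enumerate}
\item $\sigma\le n$,
\item $\sigma\le n-1$ if some $R_i$ is divisorial,
\item $\sigma\le n-2$ if every ray of $\sA$ is divisorial.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be as in Construction \ref{const}.
For a linear subspace $V\subset N_1(X)$, let $m(V)$ be the largest dimension of a subvariety $Y\subset Z$ with $N_1(Y,X)\subset V$.
This is well defined by Proposition \ref{core}(1), and $m(0)=0$.
We call such a subvariety \textit{$V$-maximal} if its dimension is $m(V)$.
We say that a ray $R\in\sA$ is \textit{$V$-visible} if $E_R$ meets some $V$-maximal subvariety.
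Clearly the rays of fiber type in $\sA$ are $V$-visible.

\begin{claim}
If $V$ does not contain all rays of $\sA$, then some $V$-visible ray is not contained in $V$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that all $V$-visible rays lie in $V$.
Every initial class contains a $V$-visible ray, because $V$-maximal subvarieties lie in $Z$.

Let $R$ be $V$-visible, and let $Y$ be a $V$-maximal subvariety which meets $E_R$.
We show that some $V$-maximal subvariety contains an $R$-curve.
If $Y$ contains none, consider the subvariety $Y'$ given by Lemma \ref{grow}.
It lies in $Z$ by Proposition \ref{core}(2), and $N_1(Y',X)\subset V$ because $R\subset V$.
Moreover $\dim Y'\ge\dim Y$.
So $Y'$ is $V$-maximal, and it contains an $R$-curve.

It follows that every $R'\in\sA$ with $R\to R'$ is also $V$-visible.
Following oriented paths from the initial classes, we see that every ray of $\sA$ is $V$-visible.
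Hence $V$ contains all rays of $\sA$, a contradiction.
\end{proof}

We now choose $R_1,\ldots,R_r$ inductively.
Put $V_0:=0$ and $V_i:=\RR R_1+\cdots+\RR R_i$.
For $1\le i\le r$, the Claim provides a $V_{i-1}$-visible ray $R_i\not\subset V_{i-1}$.
We take $R_i$ of fiber type whenever $\sA$ has a ray of fiber type outside $V_{i-1}$.
Then the rays of fiber type precede the divisorial ones in our sequence.

Let $Y_i$ be a $V_{i-1}$-maximal subvariety which meets $E_{R_i}$.
It contains no $R_i$-curve, because $R_i\not\subset V_{i-1}$.
By Lemma \ref{grow} and Proposition \ref{core}(2), there is a subvariety $Y_i'\subset Z\cap E_{R_i}$ with $N_1(Y_i',X)\subset V_i$ such that
\begin{equation}\label{step}
m(V_i)\ge\dim Y_i'\ge m(V_{i-1})+d(R_i).
\end{equation}
Combining these inequalities for $i=1,\ldots,r$, we obtain
$$\dim E_{R_r}\ge\dim Y_r'\ge\sigma .$$
This proves (1).
If some $R_i$ is divisorial, then so is $R_r$, and (2) follows.

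Finally, suppose that every ray of $\sA$ is divisorial.
The subvariety $Y_1$ is a point of $E_{R_1}$.
So Lemma \ref{grow}(4) improves the last inequality of \eqref{step} by $1$ for $i=1$.
Thus $n-1=\dim E_{R_r}\ge\sigma+1$, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We apply Proposition \ref{count} to the set of all rays, so that $r=\rho_X$.
By Lemma \ref{IW},
$$\sum_{i=1}^{\rho_X}(l(R_i)-1)\le\sum_{i=1}^{\rho_X}d(R_i)\le n .$$
If there is no ray of fiber type, then Proposition \ref{count}(3) improves the bound to $n-2$.

Suppose that $\sum_i(l(R_i)-1)=n$.
Then $d(R_i)=l(R_i)-1$ for every $i$, and every $R_i$ is of fiber type by Proposition \ref{count}(2).
A general fiber of $\varphi_{R_i}$ is therefore a Fano manifold of dimension $l(R_i)-1$.
By Mori's theorem (\cite[Theorem 1.10]{KM}), it is covered by rational curves of anti-canonical degree at most $l(R_i)$.
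Such curves form finitely many families on $X$.
So $X$ has a covering family of rational curves with class in $R_i$ and degree exactly $l(R_i)$.
This family is unsplit, since $R_i$ is extremal and the degree is minimal in $R_i$.
Now Lemma \ref{product} gives $X\cong\prod_i\PP^{l(R_i)-1}$.
\end{proof}

\begin{cor}\label{nosmall}
Let $X$ be a Fano $n$-fold with no small ray.
Then Conjecture \ref{T} holds for $X$.
If moreover $NE(X)$ is simplicial, then $s(X)\le n$, and equality holds exactly when $X$ is a product of projective spaces.
\end{cor}

\begin{proof}
Let $R_1,\ldots,R_{\rho_X}$ be as in Theorem \ref{main}(1).
Then
$$\rho_X(l_X-1)\le\sum_i(l(R_i)-1)\le n.$$
If $\rho_X(l_X-1)=n$, then $l(R_i)=l_X$ for all $i$, and so $X\cong(\PP^{l_X-1})^{\rho_X}$.
The converse follows by comparing dimensions.
If $NE(X)$ is simplicial, then $R_1,\ldots,R_{\rho_X}$ are all the rays of $X$, which gives the second assertion.
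\end{proof}

\begin{rmk}
The bounds in Theorem \ref{main}(1) are sharp.
For $l\ge2$, the blow-up of $\PP^{2l-1}$ along a linear $\PP^{l-2}$ is not a product.
It has two rays, both of length $l$, so the sum equals $n-1$.
The blow-up of a smooth quadric of dimension $n\ge3$ at a point has two rays, both divisorial.
Their lengths are $n-1$ and $1$, so the sum equals $n-2$.
\end{rmk}

We turn to Fano manifolds that do have a small ray.

\begin{prop}\label{mixed}
Let $X$ be a Fano $n$-fold with $l:=l_X\ge2$ which has both a small and a non-small ray.
\begin{itemize}
\item[(a)] If $n\le 2l$, then $n=2l$ and $\rho_X=2$.
\item[(b)] If $n=5$, then $l=2$ and $\rho_X\le4$.
\end{itemize}
\end{prop}

\begin{proof}
Let $S$ be a small ray, and $F$ an irreducible component of a positive-dimensional fiber of $\varphi_S$.
Then $N_1(F,X)=\RR S$, and Lemma \ref{IW} gives
$$l+1\le\dim F\le n-2 .$$
In case (b), this forces $l=2$ and $\dim F=3$.

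\begin{case}
For some choice of $S$ and $F$, there is a non-small ray $R$ with $F\cap E_R\ne\emptyset$.
\end{case}

By Lemmas \ref{IW} and \ref{grow}, there is a subvariety $Y'$ with $N_1(Y',X)\subset\RR S+\RR R$ and
$$\dim Y'\ge(l+1)+(l-1)=2l .$$
In case (a), we get $Y'=X$, so $n=2l$ and $\rho_X=2$.
In case (b), $Y'$ is either $X$ or a prime divisor, so $\rho_X\le4$ by Lemma \ref{defect}.

\begin{case}
$E_S\cap E_R=\emptyset$ for every small ray $S$ and every non-small ray $R$.
\end{case}

Let $\sA$ be the set of all non-small rays.
In this case $\sA$ consists of divisorial rays, it is admissible, and it satisfies \eqref{orth}.

\begin{subcase}
$E_R=E_{R'}$ for two distinct rays $R,R'\in\sA$.
\end{subcase}

Let $Y$ be an irreducible component of a positive-dimensional fiber of $\varphi_{R'}$.
Then $\dim Y\ge l$ and $Y\subset E_R$.
Lemma \ref{grow}(4) gives a subvariety $Y'\subset E_R$ with $\dim Y'\ge2l$ and $N_1(Y',X)\subset\RR R+\RR R'$.
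This is impossible in case (a).
In case (b), we get $Y'=E_R$, so $\rho_X\le4$ by Lemma \ref{defect}.

\begin{subcase}
The divisors $E_R$ for $R\in\sA$ are distinct.
\end{subcase}

By Proposition \ref{face}, there is a face $\Phi$ of fiber type whose rays belong to $\sA$.
Let $\psi:X\to T$ be its contraction.
Since $S\not\subset\Phi$, the morphism $\psi$ is finite on $F$.
For every ray $R$ of $\Phi$, Lemma \ref{IW} gives $\dim\psi(E_R)\le n-1-l$.
By Lemma \ref{vertical}, we obtain
$$l+1\le\dim F\le\dim T\le n-l .$$
This is impossible in case (a).

In case (b), we get $\dim T=3$ and $\psi(F)=T$.
So $\rho_T=1$ and $\rho_X=\dim\Phi+1$.
Since $d(R)\ge1$ for every $R\in\sA$, Proposition \ref{count}(3) shows that the span of $\sA$ has dimension at most $3$.
Thus $\dim\Phi\le3$ and $\rho_X\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
There is nothing to prove if $l_X=1$, so assume $l_X\ge2$.
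By Proposition \ref{mixed}, we have $\rho_X(l_X-1)=n-2$ if $l_X\ge n/2$, and $\rho_X(l_X-1)\le4$ if $n=5$.
This proves (2).
Together with Corollary \ref{nosmall}, it also gives the last assertions of Theorem \ref{main}.
\end{proof}

\end{document}
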